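\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\renewcommand{\epsilon}{\varepsilon}

\title[A short proof of slow Fourier decay]{A short proof of slow Fourier decay for self-similar and self-conformal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A38 (Primary), 28A80, 54E52 (Secondary)}
\keywords{Fourier decay, Rajchman measures, self-similar measures, self-conformal measures, Baire category}

\begin{document}

\begin{abstract}
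Baker and Banaji proved that the Fourier transform of a Rajchman measure can decay arbitrarily slowly when the measure is i) homogeneous self-similar, or ii) self-conformal for a $C^\infty$ system in which every composition has a second derivative with finitely many zeros. We give a short, self-contained proof of both theorems. One compactness argument gives the Rajchman property in both cases, and one Baire category lemma gives the slow decay. No quantitative bound on Fourier decay is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
For a finite Borel measure $\mu$ on $\R$, write $\widehat\mu(\xi)=\int e^{2\pi i\xi x}\,d\mu(x)$, and call $\mu$ \emph{Rajchman} if $\widehat\mu(\xi)\to0$ as $|\xi|\to\infty$. The history of this property is told in~\cite{Lyons}, and its study for fractal measures is surveyed in~\cite{Sahlsten}. The question considered here is how slow the convergence can be for a measure generated by finitely many contractions.

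An iterated function system (IFS) is a finite family of $C^1$ contractions $S_a\colon[0,1]\to[0,1]$ whose derivatives do not vanish. Positive weights $p_a$ with sum $1$ determine exactly one probability measure with $\mu=\sum_a p_aS_a\mu$, where $S_a\mu$ denotes the pushforward~\cite{Hutchinson}. Such a measure is \emph{self-conformal}. It is \emph{self-similar} if the maps are affine, and \emph{homogeneous} if they also have a common ratio. It has no atoms unless the maps have a common fixed point, which never happens below.

By a \emph{rate} we mean any function $\phi\colon[0,\infty)\to(0,1]$ that tends to $0$ at infinity. The two main theorems of Baker and Banaji~\cite[Theorems~1.2 and~1.13]{BB26} say that no rate bounds the Fourier transforms of all Rajchman self-similar measures, or of all Rajchman self-conformal measures for smooth nonlinear systems. We reprove them in full as Theorems~\ref{t:selfsim} and~\ref{t:conformal}. Beyond basic analysis, the proofs use only Baire's theorem and Sard's theorem in one variable.

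\subsection{Self-similar measures}
Erd\H{o}s~\cite{Erdos} and Salem~\cite{Salem} determined which Bernoulli convolutions are Rajchman. Their work was extended to other self-similar measures by Li and Sahlsten~\cite{LS} and Br\'emont~\cite{Bremont}, and Feng and Yi~\cite{FY} recently gave a complete characterisation in the homogeneous case. Logarithmic decay holds under a Diophantine condition on the ratios~\cite{LS}. To show that there is no such bound in general, Baker and Banaji used the homogeneous self-similar measures $\mu_t$, $t\in[0,1]$, generated with equal weights by
\[
x\mapsto\frac{x}{10},\qquad x\mapsto\frac{x+1}{10},\qquad x\mapsto\frac{x+t}{10}.
\]

\begin{thm}[Baker--Banaji]\label{t:selfsim}
Let $\phi$ be a rate. For a residual set of $t\in[0,1]$, the measure $\mu_t$ is Rajchman and
\[
\limsup_{\xi\to\infty}\frac{|\widehat{\mu_t}(\xi)|}{\phi(\xi)}=\infty.
\]
\end{thm}

The proof in~\cite{BB26} combines explicit estimates near terminating decimals $t$ with Baire's theorem, and takes the Rajchman property from Br\'emont's classification. We keep their family and their use of category. The estimates are unnecessary, because slow decay is generic in any continuous family in which non-Rajchman measures are dense (Lemma~\ref{l:baire}). The classification is replaced by a direct argument (Proposition~\ref{p:rajchman}), which also covers the nonlinear case.

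\subsection{Nonlinear self-conformal measures}
Nonlinearity often forces polynomial Fourier decay. For $C^2$ images of self-similar measures under maps with $f''>0$, this goes back to Kaufman~\cite{Kaufman84}; see~\cite{MS} for all homogeneous measures and~\cite{ACWW,BB25} for the general case. It also holds for $C^2$ systems that are not conjugate to linear ones~\cite{AHW,BS}. Here \emph{linear} means that the second derivatives vanish on the attractor, and~\cite{ABRS} contains recent examples of decay and non-decay for such systems. The next theorem shows that smoothness and nonlinearity of all compositions do not imply any rate.

\begin{thm}[Baker--Banaji]\label{t:conformal}
Let $\phi$ be a rate. There are a $C^\infty$ IFS $\{S_0,S_1\}$ on $[0,1]$ and a self-conformal measure $\mu$ for it with the following properties.
\begin{enumerate}
\item\label{i:zeros} For every $k\geq1$ and $a_1,\dotsc,a_k\in\{0,1\}$, the function $(S_{a_1}\circ\dotsb\circ S_{a_k})''$ has only finitely many zeros in $[0,1]$.
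\item\label{i:rajchman} The measure $\mu$ is Rajchman.
\item\label{i:slow} $\limsup_{\xi\to\infty}|\widehat\mu(\xi)|/\phi(\xi)=\infty$.
\end{enumerate}
\end{thm}

We take from~\cite{BB26} the idea of pushing a missing digit measure forward by a diffeomorphism $f$ whose second derivative is flat at $0$. The proof there constructs $f$ by a multiscale induction. It obtains~\eqref{i:rajchman} and~\eqref{i:slow} from the polynomial decay theorem of~\cite{BB25}, tracking how the constants depend on $f''$. It then obtains~\eqref{i:zeros} by randomising the construction and studying the resulting piecewise analytic functions.

We instead let $u=f''/f'$ range over all smooth non-decreasing functions that are flat at $0$, and show that a generic small $u$ works. Translating $u$ slightly to the right makes $f$ linear near $0$, which destroys the Rajchman property. Hence Lemma~\ref{l:baire} gives~\eqref{i:slow}. Adding a small smooth step to $u$ and applying Sard's theorem gives~\eqref{i:zeros}. Finally, a generic $u$ is positive on $(0,1]$, so $f'$ is injective, and this is all that Proposition~\ref{p:rajchman} needs for~\eqref{i:rajchman}.

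Several ingredients are classical. Lemma~\ref{l:erdos} is Erd\H{o}s's argument~\cite{Erdos}. Proposition~\ref{p:rajchman} joins Salem's compactness argument~\cite{Salem} to the linearisation step of~\cite{Kaufman84,MS}. Category arguments in spaces of differentiable functions appear in harmonic analysis in~\cite{Kaufman67}, and the fact that an affine piece of $f$ can destroy the Rajchman property is used in~\cite[Example~1.9]{BB26}. The contributions of this paper are the choice of parameter space, the perturbation in Lemma~\ref{l:sard}, and the removal of all quantitative decay estimates.

\begin{rem}
In~\cite{BB26} the upper limits are stated to be positive. The two formulations are equivalent, as one sees by replacing $\phi$ with $\sqrt\phi$. That paper also contains explicit examples, and results on equidistribution and on more general pushforwards, which we do not reprove.
\end{rem}

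\subsection*{Structure of paper}
In Section~\ref{s:selfsim} we prove Theorem~\ref{t:selfsim}, along with the Rajchman criterion and the category lemma. In Section~\ref{s:nonlinear} we use these two tools to prove Theorem~\ref{t:conformal}.

\subsection*{Notation}
Let $\Lambda=\{p/10^n:p\in\Z,\ n\geq0\}$ be the set of terminating decimals, and let $\|x\|$ be the distance from $x$ to $\Z$. A set is \emph{residual} if it contains a countable intersection of dense open sets. By Baire's theorem, residual subsets of a complete metric space are dense. Since $|\widehat\mu(-\xi)|=|\widehat\mu(\xi)|$, the Rajchman property need only be tested as $\xi\to+\infty$.

\section{Proof of the self-similar theorem}\label{s:selfsim}

The measure $\mu_t$ is the law of
\[
X=\sum_{j=1}^\infty d_j10^{-j}\in[0,1/9],
\]
where the $d_j$ are independent with law $\frac13(\delta_0+\delta_1+\delta_t)$. Separating the first digit gives
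\begin{equation}\label{e:scaling}
\widehat{\mu_t}(10\xi)=m_t(\xi)\,\widehat{\mu_t}(\xi),
\qquad\text{where}\quad
m_t(\xi)=\frac{1+e^{2\pi i\xi}+e^{2\pi it\xi}}{3}.
\end{equation}

\subsection{Main proof}
Both theorems get the Rajchman property from the following criterion, which is proved in Section~\ref{ss:rajchman}.

\begin{prop}\label{p:rajchman}
Let $t\in[0,1]$ and let $f\colon[0,1]\to\R$ be $C^1$. Suppose that for every $\rho>0$,
\begin{equation}\label{e:null}
\mu_t\big(\{x:\rho f'(x)\in\Lambda\text{ and }t\rho f'(x)\in\Lambda\}\big)=0.
\end{equation}
Then $f\mu_t$ is Rajchman.
\end{prop}

The slow decay comes from the next two lemmas.

\begin{lem}\label{l:baire}
Let $(\sigma_p)_{p\in P}$ be probability measures on $\R$, indexed by a complete metric space $P$, such that $p\mapsto\widehat{\sigma_p}(\xi)$ is continuous for each $\xi$. Suppose that $\sigma_p$ is not Rajchman for a dense set of $p$. Then for every rate $\phi$ there is a residual set of $p$ for which
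\[
\limsup_{\xi\to\infty}\frac{|\widehat{\sigma_p}(\xi)|}{\phi(\xi)}=\infty.
\]
\end{lem}

\begin{proof}
For $n\geq1$, the set
\[
G_n=\bigcup_{\xi>n}\{p\in P:|\widehat{\sigma_p}(\xi)|>n\phi(\xi)\}
\]
is open. Since $\phi(\xi)\to0$, it contains every $p$ for which $\sigma_p$ is not Rajchman, so it is dense. The conclusion holds on $\bigcap_nG_n$.
\end{proof}

\begin{lem}\label{l:erdos}
If $t\in\Lambda\cap[0,1]$, then $\mu_t$ is not Rajchman.
\end{lem}

\begin{proof}
By~\eqref{e:scaling},
\[
\widehat{\mu_t}(10^k)=\widehat{\mu_t}(1)\prod_{j=0}^{k-1}\frac{2+e^{2\pi i10^jt}}{3}.
\]
Since $X\in[0,1/9]$, the real part of $\widehat{\mu_t}(1)$ is at least $\cos(2\pi/9)>0$. The factors in the product are nonzero, and they equal $1$ for all large $j$. So $\widehat{\mu_t}(10^k)$ is eventually a nonzero constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:selfsim} assuming Proposition~\ref{p:rajchman}]
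We can write $X=A+tB$, where the joint law of $(A,B)$ does not depend on $t$. Hence $t\mapsto\widehat{\mu_t}(\xi)$ is continuous, and Lemmas~\ref{l:baire} and~\ref{l:erdos} give the required upper limit for a residual set of $t$. The irrationals are also residual. If $t$ is irrational and $\rho>0$, then $\rho$ and $t\rho$ cannot both lie in $\Lambda$. So Proposition~\ref{p:rajchman} applies with $f(x)=x$, and $\mu_t$ is Rajchman.
\end{proof}

\subsection{Proof of Proposition~\ref{p:rajchman}}\label{ss:rajchman}
We first consider frequencies in a geometric progression.

\begin{lem}\label{l:geometric}
Let $y\in\R$. If $\widehat{\mu_t}(10^jy)$ does not tend to $0$ as $j\to\infty$, then $y\in\Lambda$ and $ty\in\Lambda$.
\end{lem}

\begin{proof}
By~\eqref{e:scaling}, the sequence $|\widehat{\mu_t}(10^jy)|$ is non-increasing. Its limit is therefore positive, so the ratios $|m_t(10^jy)|$ of consecutive terms tend to $1$. Let $z$ be either $y$ or $ty$. Since $3|m_t(10^jy)|\leq1+|1+e^{2\pi i10^jz}|$, we have $\|10^jz\|\to0$. But $\|10v\|=10\|v\|$ whenever $\|v\|<1/20$. So $\|10^jz\|=0$ for all large $j$, which means that $z\in\Lambda$.
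\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rajchman}]
Suppose that $|\widehat{f\mu_t}(\xi_n)|\geq\epsilon>0$ along a sequence $\xi_n\to\infty$. Write $\xi_n=\rho_n10^{k_n}$ with $k_n\in\Z$ and $\rho_n\in[1,10]$. Passing to a subsequence, we may assume that $\rho_n\to\rho\in[1,10]$.

Fix an integer $j\geq0$. For large $n$, cut the series for $X$ after $k_n-j$ terms:
\[
X=X_n+10^{j-k_n}Y_n,\qquad X_n=\sum_{l=1}^{k_n-j}d_l10^{-l}.
\]
Then $Y_n$ has law $\mu_t$ and is independent of $X_n$. By the mean value theorem, there is a point $\theta_n$ between $X_n$ and $X$ such that
\[
\xi_n\big(f(X)-f(X_n)\big)=10^j\rho_nf'(\theta_n)Y_n=10^j\rho f'(X_n)Y_n+o(1).
\]
The error tends to $0$ as $n\to\infty$, uniformly in the digits, because $0\leq Y_n\leq 1/9$ and $f'$ is bounded and uniformly continuous. Taking the expectation of $e^{2\pi i\xi_nf(X)}$ first over $Y_n$ and then over $X_n$, we get
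\[
\epsilon\leq\big|\E\,e^{2\pi i\xi_nf(X)}\big|\leq\E\,\big|\widehat{\mu_t}\big(10^j\rho f'(X_n)\big)\big|+o(1).
\]
Now let $n\to\infty$. Since $X_n\to X$, and $\widehat{\mu_t}$ and $f'$ are continuous, bounded convergence gives
\[
\epsilon\leq\int\big|\widehat{\mu_t}\big(10^j\rho f'(x)\big)\big|\,d\mu_t(x).
\]
This holds for every $j$, with the same $\rho$. By Lemma~\ref{l:geometric} and~\eqref{e:null}, the integrand tends to $0$ for $\mu_t$ almost every $x$ as $j\to\infty$. Bounded convergence now gives $\epsilon\leq0$, a contradiction.
\end{proof}

\section{Proof of the nonlinear theorem}\label{s:nonlinear}

\subsection{Preliminaries}
We use the measure $\mu_0$, which satisfies
\begin{equation}\label{e:mu0}
\mu_0=\tfrac23T_0\mu_0+\tfrac13T_1\mu_0,\qquad\text{where}\quad T_a(x)=\frac{x+a}{10}.
\end{equation}
It is not Rajchman, by Lemma~\ref{l:erdos}. It has no atoms, since a number has at most one decimal expansion with digits in $\{0,1\}$, and each digit sequence has probability zero.

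Give $C^\infty([0,1])$ its usual complete metric, for which convergence means uniform convergence of the functions and of each of their derivatives. Our parameter space is the closed convex cone
\[
\U=\{u\in C^\infty([0,1]):u'\geq0\text{ and }u^{(k)}(0)=0\text{ for all }k\geq0\}.
\]
For $u\in\U$ define
\[
f_u(x)=c_u\int_0^x\exp\Big(\int_0^yu(s)\,ds\Big)\,dy,
\]
where $c_u>0$ is chosen so that $f_u(1)=1$. Then $f_u$ is an increasing $C^\infty$ diffeomorphism of $[0,1]$ with $f_u''/f_u'=u$. It depends continuously on $u$ in the uniform norm, so $u\mapsto\widehat{f_u\mu_0}(\xi)$ is continuous for each $\xi$.

Let $T(x)=rx+d$, with $0<r<1$, map $[0,1]$ into itself, and put
\[
L_Tu(x)=ru(T(x))-u(x).
\]
By the chain rule, the conjugate $S=f_u\circ T\circ f_u^{-1}$ satisfies
\begin{equation}\label{e:first}
S'(f_u(x))=r\,\frac{f_u'(T(x))}{f_u'(x)}=r\exp\Big(\int_x^{T(x)}u(s)\,ds\Big).
\end{equation}
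Differentiating again gives
\begin{equation}\label{e:second}
S''(f_u(x))\,f_u'(x)=S'(f_u(x))\,L_Tu(x).
\end{equation}
Thus $f_u$ maps the zeros of $L_Tu$ bijectively onto those of $S''$.

We also need the following classical fact (see~\cite{Lyons}), whose proof we recall.

\begin{lem}\label{l:band}
Let $\sigma$ and $\tau$ be finite measures on $[0,1]$ with $\tau\leq\sigma$. If $\sigma$ is Rajchman, then so is $\tau$.
\end{lem}

\begin{proof}
Write $d\tau=g\,d\sigma$ with $0\leq g\leq1$. For a trigonometric polynomial $q(x)=\sum_k b_ke^{\pi ikx}$ we have
\[
|\widehat\tau(\xi)|\leq\|g-q\|_{L^1(\sigma)}+\sum_k|b_k|\,|\widehat\sigma(\xi+k/2)|,
\]
and the finite sum tends to $0$ as $\xi\to\infty$. Such polynomials are dense in $C([0,1])$, hence in $L^1(\sigma)$, so the first term can be made arbitrarily small.
\end{proof}

\subsection{Proof of Theorem~\ref{t:conformal}}
We perturb a function $u\in\U$ in two ways. The first leads to slow decay, and the second controls the zeros of second derivatives.

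\begin{lem}\label{l:dense}
The measure $f_u\mu_0$ is not Rajchman for a dense set of $u\in\U$.
\end{lem}

\begin{proof}
Extend $u\in\U$ by zero to the left of $0$. The extension is smooth, so the translates $u_n(x)=u(x-10^{-n})$ belong to $\U$ and converge to $u$. On $[0,10^{-n}]$ we have $u_n=0$, so $f_{u_n}(x)=cx$ there for some $c>0$. By~\eqref{e:mu0}, we have $\mu_0\geq(2/3)^nT_0^n\mu_0$, and $T_0^n\mu_0$ is supported in $[0,10^{-n}]$. Therefore $f_{u_n}\mu_0$ dominates a positive multiple of the image of $\mu_0$ under $x\mapsto c10^{-n}x$. This image is not Rajchman, so by Lemma~\ref{l:band} neither is $f_{u_n}\mu_0$.
\end{proof}

\begin{lem}\label{l:sard}
Let $T(x)=rx+d$ map $[0,1]$ into itself, with $0<r<1$ and $d>0$. Then the set
\[
\OO_T=\Big\{u\in\U:u(d)>0\text{ and }\min_{[0,1]}\big(|L_Tu|+|(L_Tu)'|\big)>0\Big\}
\]
is open and dense in $\U$. If $u\in\OO_T$, then $L_Tu$ has finitely many zeros in $[0,1]$.
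\end{lem}

\begin{proof}
Both conditions are open. For $u\in\OO_T$ the zeros of $L_Tu$ are simple, hence isolated, so there are finitely many by compactness.

To prove density, let $u\in\U$. After adding an arbitrarily small multiple of the function $e^{-1/x}\in\U$, we may assume that $u(d)>0$. Then $L_Tu(0)=ru(d)>0$, so $L_Tu>0$ on $[0,\delta]$ for some $\delta\in(0,d]$. Choose $\chi\in\U$ equal to $1$ on $[\delta,1]$. For all small $\epsilon>0$, the function $L_T(u+\epsilon\chi)$ is still positive on $[0,\delta]$. Since $T(x)\geq d\geq\delta$ for all $x\in[0,1]$, we also have
\[
L_T(u+\epsilon\chi)=L_Tu-(1-r)\epsilon\qquad\text{on }[\delta,1].
\]
By Sard's theorem~\cite{Sard}, the values of the smooth function $L_Tu$ at the zeros of its derivative form a Lebesgue null set. So there are arbitrarily small $\epsilon>0$ for which $(1-r)\epsilon$ is not such a value. For these $\epsilon$ we have $u+\epsilon\chi\in\OO_T$.
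\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conformal}]
By Lemmas~\ref{l:baire} and~\ref{l:dense}, the measure $f_u\mu_0$ satisfies~\eqref{i:slow} for a residual set of $u\in\U$. Intersect this set with the countably many sets $\OO_T$, where $T$ runs over the compositions of $T_0$ and $T_1$ in which $T_1$ occurs. These compositions have $T(0)>0$, so the intersection is residual by Lemma~\ref{l:sard}. It therefore meets the nonempty open set $\{u\in\U:u(1)<1\}$. Fix $u$ in both sets, and put
\[
\mu=f_u\mu_0,\qquad S_a=f_u\circ T_a\circ f_u^{-1}\quad(a=0,1).
\]
Since $0\leq u<1$, equation~\eqref{e:first} gives $0<S_a'\leq e/10<1$. So $\{S_0,S_1\}$ is a $C^\infty$ IFS on $[0,1]$, and $\mu=\frac23S_0\mu+\frac13S_1\mu$ by~\eqref{e:mu0}. Thus $\mu$ is a non-atomic self-conformal measure satisfying~\eqref{i:slow}.

Taking $T=T_0^{k-1}\circ T_1$ in the definition of $\OO_T$ shows that $u(10^{-k})>0$ for every $k\geq1$. As $u$ is non-decreasing, it is positive on $(0,1]$, and so $f_u'$ is strictly increasing. For each $\rho>0$, the set $\{x:\rho f_u'(x)\in\Lambda\}$ is therefore countable, and hence $\mu_0$-null. Proposition~\ref{p:rajchman} with $t=0$ gives~\eqref{i:rajchman}.

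Finally, $S_{a_1}\circ\dotsb\circ S_{a_k}=f_u\circ T\circ f_u^{-1}$, where $T=T_{a_1}\circ\dotsb\circ T_{a_k}$. By~\eqref{e:second}, it suffices for~\eqref{i:zeros} to show that $L_Tu$ has finitely many zeros. If some $a_i$ equals $1$, this holds because $u\in\OO_T$. Otherwise $T(x)=10^{-k}x$, and monotonicity of $u$ gives
\[
L_Tu(x)\leq(10^{-k}-1)\,u(x)<0\qquad\text{for }0<x\leq1.
\]
In this case the only zero is $x=0$.
\end{proof}

\end{document}
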